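\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\title{The order of the exponential Euler scheme for stochastic evolution equations with Lipschitz or H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the strong error of the exponential Euler scheme with step $h$ for the equation
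\[
dX_t=(AX_t+b(X_t))\,dt+B\,dW_t
\]
in a Hilbert space. Jentzen and Kloeden (2009) obtained the error $h\log(1/h)$ under conditions on $b'$ and $b''$ that exclude the usual nonlinearities. We prove this rate for every globally Lipschitz drift, when $B=(-A)^{-\gamma/2}$ with $\gamma\in[0,1)$ and also when $B$ is Hilbert--Schmidt. For bounded $\alpha$-H\"older drifts with $\alpha>\gamma/(1+\gamma)$ we obtain the order $1-(1-\alpha)(1+\gamma)/2$. For space-time white noise this equals $(1+\alpha)/2$, and no method that samples the stochastic convolution at $1/h$ fixed times does better. The proof combines the Lasry--Lions and Cameron--Martin interpolation of Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov with a dimension-free estimate of time derivatives along the Ornstein--Uhlenbeck process.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite-dimensional SDE with additive Brownian noise and $\alpha$-H\"older drift, the Euler scheme converges with order essentially $(1+\alpha)/2$, see \cite{BDG21}. For stochastic PDEs, orders beyond the time regularity of the solution have been reached only for smooth drifts of special form. In this article we remove these restrictions. We consider
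\begin{equation}\label{eq:sde}
dX_t=(AX_t+b(X_t))\,dt+B\,dW_t,\qquad X_0=x\in H,
\end{equation}
where $H$ is a separable Hilbert space, $A$ is negative and self-adjoint with discrete spectrum, $W$ is a cylindrical Brownian motion, and $b\colon H\to H$ is Lipschitz or H\"older continuous. The scheme freezes $b$ on each time step and treats the linear part and the noise exactly. The main example is the stochastic heat equation on $(0,1)^d$ with Dirichlet boundary conditions,
\begin{equation}\label{eq:heat}
dX_t=(\Delta X_t+b(X_t))\,dt+(-\Delta)^{-\gamma/2}dW_t .
\end{equation}

Let us recall what is known for \eqref{eq:heat} with $d=1$ and $\gamma=0$. Davie and Gaines \cite{DG} showed that schemes built from increments of the noise cannot exceed the temporal order $1/4$. Jentzen and Kloeden \cite{JK} proposed to sample the stochastic convolution instead. They proved the error bound $h\log(1/h)$ for twice differentiable $b$ satisfying, among other conditions,
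\begin{equation}\label{eq:JK}
|A^{-1}b'(y)Av|\le L|v|,\qquad |A^{-1}b''(y)(v,w)|\le L|(-A)^{-1/2}v|\,|(-A)^{-1/2}w| .
\end{equation}
These conditions fail for typical Nemytskii operators $b(y)=f\circ y$, even for smooth $f$. This raised the question of which drifts allow order one. Under weaker hypotheses on $b'$ and $b''$, Wang and Qi \cite{WQ} obtained order almost $1/2$. Djurdjevac, Gerencs\'er and Kremp \cite{DGK} reached order almost $1$ for Nemytskii operators with sufficiently smooth $f$, which may grow superlinearly.

For a drift that is only Lipschitz, which is the standard hypothesis of the existence theory, the best order known to us is the one given by the time regularity of $X$. It is $1/4$ for white noise and $1/2$ for trace class noise. For irregular Nemytskii drifts, finite differences attain order almost $1/4$ by \cite{BDG23}. General H\"older drifts were considered in \cite{BHY}, and we know of no result for them beyond order $1/4$.

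We show that no condition like \eqref{eq:JK}, and no differentiability, is needed. The rate of \cite{JK} holds for every Lipschitz drift, local or not. This covers rough noise in dimensions $d\le3$ and arbitrary, possibly degenerate, trace class noise. For H\"older drifts and white noise we find the exact order $(1+\alpha)/2$.

The error is governed by the quadrature functional
\[
\int_0^Te^{(T-t)A}\big(b(Y_t)-b(Y_{\kappa(t)})\big)\,dt,
\]
where $Y$ is the scheme and $\kappa(t)$ is the last grid point before $t$. To see the cancellations in it, we need space and time derivatives of $P_\tau b$, where $P_\tau$ is the Ornstein--Uhlenbeck semigroup.

For the space derivative we use the key idea of Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}, who introduced it to prove well-posedness of \eqref{eq:sde}. Each scalar component of $b$ is split by the inf-convolution of Lasry and Lions \cite{LL} into a Lipschitz part and a small bounded part, and the Cameron--Martin estimate is applied only to the second.

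The time derivative is the main new difficulty, because its supremum norm carries a factor that grows with the number of active modes. We therefore estimate it only at points distributed like the Ornstein--Uhlenbeck process. There we split the generator into a part that is symmetric for the current law and a transport part. The symmetric part costs no dimensional factor. The estimate is then carried over to the scheme by the time-shifted Girsanov transform, see \cite{MRS}.

\paragraph{Other tools and related work.}
Our treatment of the symmetric part is a nonstationary version of the analyticity of symmetric Markov semigroups \cite{St}. Spectral methods for quadrature errors of stationary processes appear in \cite{AC}, and first-order bounds for the bias of the Langevin algorithm with Lipschitz gradient in \cite{PW}. For stability with H\"older drift we use a Zvonkin transform, as in \cite{DF,ABOS}. For trace class noise we combine the dyadic martingale decomposition behind stochastic sewing \cite{Le} with a rescaling of time in the spirit of \cite{BC}. The lower bound uses the conditioning method of \cite{CC}; see \cite{EMY} for scalar SDEs with H\"older drift.

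\paragraph{Convention on constants.}
Constants $C$ and $c$ may depend on $A$, $B$, the exponents, $|x|$, and bounds for the norms of $b$ that appear in the statement. They never depend on the step $h$, the Galerkin dimension $n$ or the time $T$.

\section{Main results}

We write $|\cdot|$ for Hilbert space norms, and $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms. For a function $g$, $[g]_\alpha$ is the H\"older seminorm and $\|g\|_{\C^\alpha}=\|g\|_\infty+[g]_\alpha$. For operator-valued $g$ these are taken in operator norm. We write $\|\xi\|_p$ for the norm in $L^p(\Omega)$, where random operators are measured in Hilbert--Schmidt norm.

\begin{assumption}\label{a:A}
The operator $\Lambda:=-A$ is self-adjoint and has an orthonormal basis of eigenvectors $(e_k)$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$.
\end{assumption}

\begin{assumption}\label{a:B}
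The operator $B$ is bounded, and $\|\Lambda^{(\rho-1)/2}B\|_{\HS}<\infty$ for some $\rho\in(0,1]$.
\end{assumption}

Both assumptions are in force throughout. They imply that
\[
Z_t:=\int_0^te^{(t-s)A}B\,dW_s
\]
has continuous paths in $H$. A solution of \eqref{eq:sde} is a continuous adapted process with $X_t=e^{tA}x+\int_0^te^{(t-s)A}b(X_s)\,ds+Z_t$ for $t\in[0,1]$. It exists and is unique if $b$ is Lipschitz. By \cite[Theorem 2.4]{ABGS}, the same is true if $B=\Lambda^{-\gamma/2}$ with $\gamma\in[0,1]$ and $\|b\|_{\C^\alpha}<\infty$ for some $\alpha>\gamma/(1+\gamma)$.

Let $\pi_n$ be the projection onto $H_n:=\operatorname{span}(e_1,\dots,e_n)$.

\begin{definition}
Let $n,M\in\mathbb N$, $h=1/M$ and $\kappa(t)=h\lfloor t/h\rfloor$. The \emph{exponential Euler scheme} is the process
\begin{equation}\label{eq:scheme}
Y_t=\pi_n(e^{tA}x+Z_t)+\int_0^te^{(t-s)A}\pi_nb(Y_{\kappa(s)})\,ds,\qquad t\in[0,1].
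\end{equation}
\end{definition}

Each step needs one evaluation of $b$ and one Gaussian vector in $H_n$. The spatial error is measured by
\[
\delta_n:=|x-\pi_nx|+\Big(\sum_{k>n}\lambda_k^{-1}|B^*e_k|^2\Big)^{1/2}+\lambda_{n+1}^{-1}.
\]
Estimating the three terms of the mild formulation gives $\sup_t\|X_t-\pi_nX_t\|_2\le C\delta_n$.

\begin{theorem}\label{t:main}
Let $B=\Lambda^{-\gamma/2}$ with $\gamma\in[0,1)$, and let $\frac{\gamma}{1+\gamma}<\alpha\le1$. Suppose that $[b]_\alpha<\infty$, and that $b$ is bounded if $\alpha<1$. Put
\[
\theta:=1-\frac{(1-\alpha)(1+\gamma)}2,\qquad
\eps_h:=\begin{cases}h^\theta&\text{if }\alpha<1,\\ h\log(2/h)&\text{if }\alpha=1.\end{cases}
\]
Then for every $x\in H$ and all $n,M$,
\[
\sup_{t\in[0,1]}\|X_t-Y_t\|_2\le C(\eps_h+\delta_n^\alpha).
\]
\end{theorem}

The condition on $\alpha$ says that $\theta>1/2$. It is the condition under which \cite{ABGS} gives well-posedness for these $\gamma$. The next result needs no relation between $A$ and $B$ beyond Assumption \ref{a:B}, and no nondegeneracy.

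\begin{theorem}\label{t:trace}
Let $b$ be Lipschitz. Then for every $x\in H$ and all $n,M$,
\[
\sup_{t\in[0,1]}\|X_t-Y_t\|_2\le C\big(h^{(1+\rho)/2}+h\log(2/h)+\delta_n\big).
\]
In particular, the temporal error is $O(h\log(2/h))$ whenever $B$ is Hilbert--Schmidt.
\end{theorem}

Both theorems also hold without spatial truncation, with $\delta_n$ replaced by $0$. Indeed, for fixed $M$ the scheme converges almost surely as $n\to\infty$, by induction over the steps, and Fatou's lemma applies.

\begin{theorem}\label{t:lower}
Let $B=\Lambda^{-\gamma/2}$ with $\gamma\ge0$, let $x=0$ and $\alpha\in(0,1]$. There is $c>0$ with the following property. For every $M$ there is a drift with $\|b\|_{\C^\alpha}\le3$ such that, for all $t_1,\dots,t_M\in[0,1]$ and all Borel maps $\Psi\colon H^M\to H$,
\[
\|X_1-\Psi(Z_{t_1},\dots,Z_{t_M})\|_2\ge cM^{-(1+\alpha)/2}.
\]
\end{theorem}

For \eqref{eq:heat} we have $\lambda_k\asymp k^{2/d}$, so Assumption \ref{a:B} holds if and only if $\rho<1+\gamma-d/2$. The three theorems give the following.

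\begin{corollary}
Consider \eqref{eq:heat} in $H=L^2((0,1)^d)$. For every Lipschitz $b\colon H\to H$, the temporal error is $O(h\log(2/h))$ in the following ranges:
\[
\begin{array}{|c|c|c|c|c|}\hline
d&1&2&3&\ge4\\\hline
\gamma&[0,\infty)&(0,1)\cup(1,\infty)&(\frac12,1)\cup(\frac32,\infty)&(\frac d2,\infty)\\\hline
\end{array}
\]
This rate is optimal up to the logarithm. If $d=1$, $\gamma=0$ and $\alpha\in(0,1)$, the worst temporal error over $\{\|b\|_{\C^\alpha}\le3\}$ is of exact order $h^{(1+\alpha)/2}$.
\end{corollary}

\begin{remark}
Two cases are not settled here. For Lipschitz drifts and $1\le\gamma\le d/2$ with $\gamma>d/2-1$, Theorem \ref{t:trace} gives only the orders below $1-(d/2-\gamma)/2$. For $\gamma>0$ and $\alpha<1$, there is a gap between $\theta$ and the exponent of Theorem \ref{t:lower}. We also do not claim that the term $\delta_n^\alpha$ is sharp.
\end{remark}

\section{Proofs}

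Section \ref{s:gauss} contains the Gaussian estimates. In Section \ref{s:quad} we turn them into a quadrature bound and prove Theorem \ref{t:main}. The last two subsections are independent of these and prove Theorems \ref{t:trace} and \ref{t:lower}.

\subsection{Averaging along the Ornstein--Uhlenbeck process}\label{s:gauss}

In this subsection and the next, the hypotheses of Theorem \ref{t:main} hold. We work in $H_n$, and $A$, $B$, $W$ denote their parts in $H_n$. Put $\beta:=1+\gamma-\rho$. Then $\beta<2$, and Assumption \ref{a:B} reads $\sum_k\lambda_k^{-\beta}<\infty$.

Let $O_t:=\pi_n(e^{tA}x+Z_t)$. Its covariance $Q_t$ is diagonal, with entries
\[
q_k(t)=\tfrac12\lambda_k^{-1-\gamma}(1-e^{-2\lambda_kt}).
\]
Let $P_\tau g(y):=\E g(e^{\tau A}y+\pi_nZ_\tau)$, and let $L$ be the generator of this semigroup. For smooth $g$ we have $DP_\tau g=P_\tau[Dg]\,e^{\tau A}$. We will use the elementary bounds
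\begin{equation}\label{eq:q}
\frac{\lambda_k^{-\gamma}e^{-2\lambda_k\tau}}{q_k(\tau)}=\frac{2\lambda_k}{e^{2\lambda_k\tau}-1}\le\frac1\tau,\qquad
\frac{e^{-2\lambda_k\tau}}{q_k(\tau)}\le C\tau^{-1-\gamma}.
\end{equation}

Below, $E$ is any finite-dimensional Hilbert space, and no constant depends on it. Let $(\xi_k)$ be independent standard Gaussians and $\Psi$ an $E$-valued random variable. For $p\ge2$ with conjugate exponent $p'$,
\begin{equation}\label{eq:bessel}
\Big(\sum_k|\E[\Psi\xi_k]|^2\Big)^{1/2}\le C_p\|\Psi\|_{p'},\qquad C_2=1 .
\end{equation}
Indeed, the left-hand side is the supremum of $\E\langle\Psi,\sum_kc_k\xi_k\rangle$ over $c_k\in E$ with $\sum|c_k|^2\le1$, and the Gaussian vector $\sum c_k\xi_k$ has $L^p$ norm at most $C_p$.

\begin{lemma}\label{l:grad}
If $g\colon H_n\to E$ is Borel and has polynomial growth, then pointwise
\[
\|DP_\tau g\,B\|_{\HS}\le\tau^{-1/2}(P_\tau|g|^2)^{1/2},\qquad
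\|DP_\tau g\|_{\HS}\le C\tau^{-(1+\gamma)/2}(P_\tau|g|^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Differentiating the Gaussian density gives
\[
\partial_kP_\tau g(y)=e^{-\lambda_k\tau}q_k(\tau)^{-1/2}\,\E\big[g(e^{\tau A}y+Q_\tau^{1/2}\xi)\,\xi_k\big].
\]
Apply \eqref{eq:q} and \eqref{eq:bessel} with $p=2$.
\end{proof}

For $g\colon H_n\to H_n$ define
\[
K_0(g):=[g]_\alpha,\qquad K_1(g):=[\Lambda^{(1-\rho)/2}g]_\alpha,\qquad K_2(g):=[\Lambda^{\beta/2}g]_\alpha .
\]
The first estimate in the next lemma is the interpolation bound of \cite[Lemma 3.3]{ABGS}. We include its short proof.

\begin{lemma}\label{l:interp}
For $\tau>0$, pointwise,
\[
\|DP_\tau g\|_{\op}\le CK_0\tau^{\theta-1},\quad
\|DP_\tau g\,B\|_{\HS}\le CK_1\tau^{\theta-1},\quad
\|DP_\tau g\|_{\HS}\le CK_2\tau^{\theta-1}.
\]
\end{lemma}

\begin{proof}
Let $|u|=1$, $\varphi=\langle u,g\rangle$ and $\eta>0$. The function
\[
\varphi_\eta(y):=\inf_z\{\varphi(z)+K_0\eta^{\alpha-1}|y-z|\}
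\]
is $K_0\eta^{\alpha-1}$-Lipschitz. Since $t^\alpha-\eta^{\alpha-1}t\le\eta^\alpha$ for $t\ge0$, it satisfies $0\le\varphi-\varphi_\eta\le K_0\eta^\alpha$. Applying Lemma \ref{l:grad} to $\varphi-\varphi_\eta$, we get
\[
|\nabla P_\tau\varphi|\le K_0\eta^{\alpha-1}+CK_0\eta^\alpha\tau^{-(1+\gamma)/2}.
\]
The choice $\eta=\tau^{(1+\gamma)/2}$ proves the first estimate. The third follows from the first, applied to $\Lambda^{\beta/2}g$, because $\|\Lambda^{-\beta/2}\|_{\HS}\le C$.

For the second, let $S=DP_\tau[\Lambda^{(1-\rho)/2}g]$. The sequences $\lambda_k^{\rho-1}$ and $\lambda_k^{-\gamma}$ are nonincreasing, so $\lambda_j^{\rho-1}\lambda_k^{-\gamma}\le\lambda_j^{-\beta}+\lambda_k^{-\beta}$. Therefore
\[
\|DP_\tau g\,B\|_{\HS}^2=\sum_{j,k}\lambda_j^{\rho-1}\lambda_k^{-\gamma}S_{jk}^2\le2\|S\|_{\op}^2\sum_k\lambda_k^{-\beta},
\]
and $\|S\|_{\op}\le CK_1\tau^{\theta-1}$ by the first estimate.
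\end{proof}

We turn to time derivatives. For $m>0$ write $Lg=L_mg+Dg\,v_m$, where
\begin{align*}
L_mg(y)&:=\frac12\sum_{k\le n}\lambda_k^{-\gamma}\Big(\partial_k^2g(y)-\frac{(y-e^{mA}O_0)_k}{q_k(m)}\,\partial_kg(y)\Big),\\
v_m(y)&:=Ay+\tfrac12B^2Q_m^{-1}(y-e^{mA}O_0).
\end{align*}
The operator $L_m$ is symmetric for the law of $O_m$. More precisely, for smooth $\varphi,g\colon H_n\to E$ whose derivatives grow polynomially, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E\langle\varphi,L_mg\rangle(O_m)=-\tfrac12\E\langle D\varphi\,B,Dg\,B\rangle_{\HS}(O_m).
\end{equation}

\begin{lemma}\label{l:split}
Let $p\ge2$, $r\ge0$, $\sigma>0$ and $m=r+\sigma$. Then $\|v_m(O_m)\|_p\le C_p/m$, and for $g$ as in \eqref{eq:ibp},
\[
\|P_\sigma L_mg(O_r)\|_p\le C_p\,\sigma^{-1/2}\|Dg(O_m)B\|_p .
\]
If $r=0$, the left-hand side vanishes.
\end{lemma}

\begin{proof}
The $k$-th coordinate of $v_m(O_m)-Ae^{mA}O_0$ is $\lambda_k(e^{2\lambda_km}-1)^{-1}\langle Z_m,e_k\rangle$. Hence $|v_m(O_m)|\le(|x|+|Z_m|)/m$, which proves the first claim. The case $r=0$ is \eqref{eq:ibp} with constant $\varphi$.

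Let $r>0$. For a bounded Borel $\varphi\colon H_n\to E$, put $\varphi^*(z):=\E[\varphi(O_r)\mid O_m=z]$. Given $O_m=z$, the coordinates of $O_r$ are independent Gaussians. The mean of the $k$-th one is affine in $z_k$ with slope $a_k$, and its variance is $s_k^2$, where
\[
a_k=e^{-\lambda_k\sigma}\frac{q_k(r)}{q_k(m)},\qquad s_k^2=\frac{q_k(r)q_k(\sigma)}{q_k(m)} .
\]
Since $q_k(r)\le q_k(m)$, \eqref{eq:q} gives $\lambda_k^{-\gamma}a_k^2/s_k^2\le1/\sigma$. Differentiating the conditional density and using \eqref{eq:bessel}, we find
\[
\|D\varphi^*(z)B\|_{\HS}\le C_p\sigma^{-1/2}\big(\E[\,|\varphi(O_r)|^{p'}\mid O_m=z]\big)^{1/p'} .
\]
By the Markov property, \eqref{eq:ibp} and H\"older's inequality,
\[
|\E\langle\varphi,P_\sigma L_mg\rangle(O_r)|=|\E\langle\varphi^*,L_mg\rangle(O_m)|\le C_p\sigma^{-1/2}\|\varphi(O_r)\|_{p'}\|Dg(O_m)B\|_p .
\]
The claim follows by duality.
\end{proof}

The following is the main estimate of this subsection.

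\begin{lemma}\label{l:time}
Let $g\colon H_n\to H_n$ be $\alpha$-H\"older, $p\ge2$, $r\in[0,1]$ and $\tau\in(0,1]$. Then
\begin{align}
|\partial_\tau P_\tau g(O_0)|&\le CK_0\tau^{\theta-2},\label{eq:t0}\\
\|\partial_\tau DP_\tau g(O_r)B\|_p&\le C_p\tau^{\theta-2}\Big(K_1+K_0\frac{\tau^{1/2}}{r+\tau}\Big),\label{eq:t1}\\
\|\partial_\tau DP_\tau g(O_r)\|_p&\le C_p\tau^{\theta-2}\Big(K_2+K_0\frac{\tau^{(1-\gamma)/2}}{r+\tau}\Big).\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma=\tau/3$, $m=r+\sigma$ and $g_1=P_{2\sigma}g$. The function $g_1$ is smooth with bounded derivatives, and
\begin{equation}\label{eq:dec}
\partial_\tau P_\tau g=P_\sigma Lg_1=P_\sigma L_mg_1+P_\sigma[Dg_1\,v_m].
\end{equation}
By Lemmas \ref{l:interp} and \ref{l:split},
\[
\|(Dg_1\,v_m)(O_m)\|_p\le C_pK_0\tau^{\theta-1}(r+\tau)^{-1}.
\]
For $r=0$ the first summand of \eqref{eq:dec} vanishes at $O_0$, so this proves \eqref{eq:t0}. Together with Lemma \ref{l:grad} and Jensen's inequality, it also bounds the derivative of the second summand by the $K_0$ terms in \eqref{eq:t1} and \eqref{eq:t2}.

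For the first summand we use $DL_mg_1=L_mDg_1-\frac12Dg_1B^2Q_m^{-1}$. Let $J$ be either $B$ or the identity, and put $N=Dg_1J$. Diagonal operators commute, so
\begin{equation}\label{eq:comm}
(DP_\sigma L_mg_1)J=P_\sigma[L_mN]\,e^{\sigma A}-\tfrac12P_\sigma[N]\,B^2Q_m^{-1}e^{\sigma A}.
\end{equation}
We have $N=P_\sigma[N_0]e^{\sigma A}$ with $N_0=DP_\sigma g\,J$. Let $\Gamma:=\sup_y\|N_0(y)\|_{\HS}$. Since $m\ge\sigma$,
\[
\|B^2Q_m^{-1}e^{\sigma A}\|_{\op}\le\sup_{\lambda>0}\frac{\lambda}{\sinh(\lambda\sigma)}\le\frac1\sigma,
\]
so the last term of \eqref{eq:comm} is at most $\Gamma/\sigma$ in Hilbert--Schmidt norm.

Now let $E$ be the space of operators on $H_n$ with the Hilbert--Schmidt norm. Lemma \ref{l:grad} gives $\|DN\,B\|_{\HS}\le\sigma^{-1/2}\Gamma$, and then Lemma \ref{l:split} gives $\|P_\sigma L_mN(O_r)\|_p\le C_p\Gamma/\sigma$. Finally, by Lemma \ref{l:interp}, $\Gamma\le CK_1\tau^{\theta-1}$ if $J=B$, and $\Gamma\le CK_2\tau^{\theta-1}$ if $J$ is the identity.
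\end{proof}

\subsection{Quadrature estimates and proof of Theorem \ref{t:main}}\label{s:quad}

Let $b_n$ be the restriction of $\pi_nb$ to $H_n$, and let $f_t:=b_n(Y_{\kappa(t)})$. Then $Y_t=O_t+\int_0^te^{(t-s)A}f_s\,ds$. Since $b$ grows at most linearly, Gronwall's lemma gives
\begin{equation}\label{eq:apriori}
\sup_{t\le1}(|Y_t|+|f_t|)\le C(1+Z^*),\qquad Z^*:=\sup_{t\le1}|Z_t| .
\end{equation}
By Fernique's theorem, $\E\exp(c(Z^*)^2)<\infty$ for some $c>0$.

When $\gamma>0$, the vector $B^{-1}f_t$ is not bounded uniformly in $n$. The next lemma therefore compares only the laws of $Y$ and $O$ at a fixed time.

\begin{lemma}\label{l:density}
There are $p\ge4$ and $C$ such that $\|\varphi(Y_r)\|_4\le C\|\varphi(O_r)\|_p$ for all $r\in[0,1]$ and all Borel $\varphi\colon H_n\to E$.
\end{lemma}

\begin{proof}
Define the adapted process
\[
\psi_u:=2\cdot\mathbf 1_{[r/2,r)}(u)\,B^{-1}e^{(r-u)A}f_{2u-r}.
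\]
The substitution $s=2u-r$ shows that
\[
Y_r=e^{rA}O_0+\int_0^re^{(r-u)A}B\,(dW_u+\psi_u\,du).
\]
By \eqref{eq:apriori}, $|\psi_u|\le C(r-u)^{-\gamma/2}(1+Z^*)$. Hence $\int_I|\psi|^2\le C|I|^{1-\gamma}(1+Z^*)^2$ for every interval $I$, and Novikov's condition holds on all sufficiently short intervals. Thus
\[
\mathcal D:=\exp\Big(-\int\langle\psi,dW\rangle-\frac12\int|\psi|^2\Big)
\]
has mean one. Under $\mathcal D\,d\mathbb P$, the law of $Y_r$ is the original law of $O_r$.

By the Cauchy--Schwarz inequality,
\[
\E\mathcal D^{-\eta}\le\Big(\E\exp\Big((2\eta^2+\eta)\int|\psi|^2\Big)\Big)^{1/2}\le C
\]
for a small $\eta>0$ independent of $r,n,h$. H\"older's inequality under $\mathcal D\,d\mathbb P$ gives the claim with $p=4(1+\eta)/\eta$.
\end{proof}

For an $\alpha$-H\"older $g$ and $0\le s\le u\le1$, It\^o's formula for $r\mapsto P_{u-r}g(Y_r)$ gives
\begin{equation}\label{eq:ito}
g(Y_u)=P_{u-s}g(Y_s)+\int_s^uDP_{u-r}g(Y_r)\,(f_r\,dr+B\,dW_r).
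\end{equation}
One first stops before time $u$. The limit is justified by Lemma \ref{l:interp}, as $\theta>1/2$.

\begin{proposition}\label{p:quad}
Let $T\in(0,1]$, and let $G\colon[0,T)\times H_n\to H_n$ be Borel with
\begin{equation}\label{eq:G}
[\Lambda^aG_t]_\alpha\le K(T-t)^{-a}\qquad\text{for }a\in\{0,\tfrac{1-\rho}2,\tfrac\beta2\}.
\end{equation}
Then
\[
\Big\|\int_0^T\big(G_t(Y_t)-G_t(Y_{\kappa(t)})\big)\,dt\Big\|_2\le CK\eps_h .
\]
\end{proposition}

\begin{proof}
Take $K=1$, write $s=\kappa(t)$, and put
\[
\omega_1(t)=(T-t)^{-(1-\rho)/2},\qquad\omega_2(t)=(T-t)^{-\beta/2},
\]
extended by zero for $t\ge T$. Then $\|\omega_1\|_{L^2(0,1)}+\|\omega_2\|_{L^1(0,1)}\le C$. Note also that
\begin{equation}\label{eq:epsh}
h^\theta+h\int_h^1\tau^{\theta-2}\,d\tau\le C\eps_h .
\end{equation}
By \eqref{eq:apriori}, the times $t\le2h$ contribute at most $Ch$. For $t>2h$, two applications of \eqref{eq:ito} give
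\[
G_t(Y_t)-G_t(Y_s)=(P_t-P_s)G_t(O_0)+\int_0^tw_{t,r}\,(f_r\,dr+B\,dW_r),
\]
where
\[
w_{t,r}:=DP_{t-r}G_t(Y_r)-\mathbf 1_{r<s}\,DP_{s-r}G_t(Y_r).
\]
By \eqref{eq:t0}, the first term is at most $Cht^{\theta-2}$, so it contributes at most $C\eps_h$. We integrate the second term in $t$, apply the stochastic Fubini theorem, and split the domain into two regions.

\emph{Step 1: the region $t-r<2h$.} Here Lemma \ref{l:interp} gives
\begin{equation}\label{eq:near}
\|w_{t,r}\|_{\op}\le Ck(t,r),\qquad\|w_{t,r}B\|_{\HS}\le C\omega_1(t)k(t,r),
\end{equation}
where
\[
k(t,r):=\mathbf 1_{0<t-r<2h}\big((t-r)^{\theta-1}+\mathbf 1_{r<s}(s-r)^{\theta-1}\big).
\]
We have $\int k\,dr\le Ch^\theta$ and $\int k^2\,dr\le Ch^{2\theta-1}$. The drift part therefore has $L^2$ norm at most $Ch^\theta$. By It\^o's isometry and the Cauchy--Schwarz inequality, the second moment of the martingale part is at most
\[
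C\int\Big(\int\omega_1(t)k(t,r)\,dt\Big)^2dr\le Ch\iint\omega_1(t)^2k(t,r)^2\,dr\,dt\le Ch^{2\theta}.
\]

\emph{Step 2: the region $\tau:=t-r\ge2h$.} Here $s-r\ge\tau/2$ and
\[
w_{t,r}=\int_{s-r}^{t-r}\partial_uDP_uG_t(Y_r)\,du .
\]
Lemmas \ref{l:time} and \ref{l:density} give
\begin{align*}
\|w_{t,r}B\|_4&\le Ch\tau^{\theta-2}\Big(\omega_1(r+\tau)+\frac{\tau^{1/2}}{r+\tau}\Big),\\
\|w_{t,r}\|_4&\le Ch\tau^{\theta-2}\Big(\omega_2(r+\tau)+\frac{\tau^{(1-\gamma)/2}}{r+\tau}\Big).
\end{align*}
As functions of $r\in(0,1)$, the first bracket is bounded in $L^2$ and the second in $L^1$, uniformly in $\tau$. For the second bracket we use $\gamma<1$.

For the martingale part, apply It\^o's isometry and then Minkowski's inequality in $\tau$. For the drift part, use $\|w_{t,r}f_r\|_2\le\|w_{t,r}\|_4\|f_r\|_4$. Both parts have $L^2$ norm at most $Ch\int_h^1\tau^{\theta-2}d\tau$, and \eqref{eq:epsh} completes the proof.
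\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to bound $e(T):=\|\pi_nX_T-Y_T\|_2$ for $T\in(0,1]$.

\textbf{Lipschitz drift.} The function $G_t=e^{(T-t)A}b_n$ satisfies \eqref{eq:G}, and
\[
\pi_nX_T-Y_T=\int_0^Te^{(T-t)A}\pi_n\big(b(X_t)-b(Y_t)\big)\,dt+\int_0^T\big(G_t(Y_t)-G_t(Y_{\kappa(t)})\big)\,dt .
\]
By Proposition \ref{p:quad}, $e(T)\le C\int_0^Te(t)\,dt+C(\delta_n+\eps_h)$. Gronwall's lemma gives the result.

\textbf{H\"older drift.} Now $\alpha<1$ and $b$ is bounded. Fix $T$.

\emph{Step 1: the transform.} We look for $G$ and $U$ such that
\begin{equation}\label{eq:U}
G_t=\big(e^{(T-t)A}+DU_t\big)b_n,\qquad U_t=\int_t^TP_{u-t}G_u\,du .
\end{equation}
Lemma \ref{l:grad}, applied to $g$ and to $g(\cdot+e^{\tau A}z)-g$, gives
\[
\|DP_\tau g\|_{\C^\alpha}\le C\tau^{\mu-1}\|g\|_{\C^\alpha},\qquad\mu:=\tfrac{1-\gamma}2>0 .
\]
So \eqref{eq:U} is a linear Volterra equation for $G$ with an integrable kernel. The operator $\Lambda^a$ acts on the values of $G$ and commutes with the Volterra operator. For $a\in[0,1)$, the $j$-th term of the Neumann series for $\Lambda^aG_t$ therefore has $\C^\alpha$ norm at most
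\[
C^{j+1}(T-t)^{j\mu-a}/\Gamma(1-a+j\mu).
\]
The series converges, and
\begin{equation}\label{eq:Ubound}
\|\Lambda^aG_t\|_{\C^\alpha}+\|\Lambda^aDU_t\|_{\C^\alpha}\le C_a(T-t)^{-a},\qquad a\in[0,1).
\end{equation}
In particular, $G$ satisfies \eqref{eq:G}.

Next, $DP_\tau G_u(y)-DP_\tau G_u(y')=DP_{\tau/2}\tilde g(y')$, where
\[
\tilde g=P_{\tau/2}G_u\big(\cdot+e^{\tau A/2}(y-y')\big)-P_{\tau/2}G_u .
\]
Lemma \ref{l:interp} gives $|\tilde g|\le C\tau^{\theta-1}|y-y'|$. By Lemma \ref{l:grad} and $\theta>1/2$,
\begin{equation}\label{eq:hess}
\|(DU_t(y)-DU_t(y'))B\|_{\HS}\le C|y-y'|\int_0^1\tau^{\theta-3/2}d\tau\le C|y-y'| .
\end{equation}

\emph{Step 2: the error identity.} Let $V_t=O_t+\int_0^te^{(t-r)A}\phi_r\,dr$, with $\phi$ bounded and progressively measurable. Formula \eqref{eq:ito} holds for $(V,\phi)$ in place of $(Y,f)$. Applying it to $G_t(V_t)$ and integrating in $t$, we get
\[
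\int_0^TG_t(V_t)\,dt=U_0(O_0)+\int_0^TDU_t(V_t)\,(\phi_t\,dt+B\,dW_t).
\]
With \eqref{eq:U}, this yields
\[
V_T=O_T+U_0(O_0)+\int_0^TDU_t(V_t)B\,dW_t+\int_0^T\big(e^{(T-t)A}+DU_t(V_t)\big)\big(\phi_t-b_n(V_t)\big)\,dt .
\]
For $V=\pi_nX$ and $\phi=\pi_nb(X)$, the last integral has $L^2$ norm at most $C\delta_n^\alpha$. For $V=Y$ and $\phi=f$, it equals $R_2-R_1$, where, with $s=\kappa(t)$,
\[
R_1=\int_0^T\big(G_t(Y_t)-G_t(Y_s)\big)\,dt,\qquad R_2=\int_0^T\big(DU_t(Y_t)-DU_t(Y_s)\big)f_t\,dt .
\]
Proposition \ref{p:quad} gives $\|R_1\|_2\le C\eps_h$. Subtracting the two identities and using \eqref{eq:hess}, we obtain
\begin{equation}\label{eq:gron}
e(T)^2\le C\int_0^Te(t)^2\,dt+C\big(\delta_n^{\alpha}+\eps_h+\|R_2\|_2\big)^2 .
\end{equation}

\emph{Step 3: the term $R_2$.} The vector $f_t$ is bounded and $\F_s$-measurable. We may therefore apply \eqref{eq:ito} on $[s,t]$ to the function $g_t:=DU_t(\cdot)f_t$:
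\[
g_t(Y_t)-g_t(Y_s)=(P_\sigma DU_t-DU_t)(Y_s)f_t+\int_s^tDP_{t-r}g_t(Y_r)\,(f_r\,dr+B\,dW_r),
\]
where $\sigma=t-s\le h$. By \eqref{eq:Ubound} and Lemma \ref{l:interp}, the last integrand is adapted and satisfies \eqref{eq:near}. By Step 1 of the proof of Proposition \ref{p:quad}, its contribution to $\|R_2\|_2$ is at most $Ch^\theta$.

In the remaining term we insert $DU_t=\int_0^{T-t}DP_\tau G_{t+\tau}\,d\tau$. By Lemma \ref{l:interp}, the range $\tau\le h$ contributes at most $Ch^\theta$. For $\tau>h$ and $g=G_{t+\tau}$, write
\[
P_\sigma[DP_\tau g]-DP_\tau g=P_\sigma[DP_\tau g](I-e^{\sigma A})+(DP_{\tau+\sigma}g-DP_\tau g).
\]
We have $DP_\tau g=P_{\tau/2}[DP_{\tau/2}g]e^{\tau A/2}$ and $\|e^{\tau A/2}(I-e^{\sigma A})\|_{\op}\le Ch/\tau$. Hence the first summand has operator norm at most $Ch\tau^{\theta-2}$.

For the second summand we use \eqref{eq:t2} with $r=s$, Lemma \ref{l:density}, and $s+\tau\ge(t+\tau)/2$. They show that its value at $Y_s$ has $L^2$ norm at most
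\[
Ch\tau^{\theta-2}\Big(\omega_2(t+\tau)+\frac{\tau^{(1-\gamma)/2}}{t+\tau}\Big).
\]
The bracket is bounded in $L^1(dt)$, uniformly in $\tau$. Integrating in $t$ and $\tau$ and using \eqref{eq:epsh}, we conclude that $\|R_2\|_2\le C\eps_h$.

The constants in \eqref{eq:gron} do not depend on $T$, so Gronwall's lemma finishes the proof.
\end{proof}

\subsection{General noise: proof of Theorem \ref{t:trace}}

We return to the space $H$, and write $\E^r=\E[\,\cdot\mid\F_r]$. The mild formulation and Assumption \ref{a:B} give
\begin{equation}\label{eq:reg}
\|X_r\|_2+\|\Lambda^{\rho/2}(X_r-e^{rA}x)\|_2\le C,\qquad\int_0^u\|e^{vA/2}B\|_{\HS}^2\,dv\le Cu^\rho .
\end{equation}
In particular, $\|X_t-X_s\|_2\le C(h^{\rho/2}+h/s)$ for $h\le s\le t\le s+h$.

\begin{lemma}\label{l:scale}
Let $0\le r\le s\le t\le1$ with $t-s\le h\le s-r$. Then
\[
\|\E^r[b(X_t)-b(X_s)]\|_2\le Ch\big((s-r)^{\rho/2-1}+s^{-1}\big).
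\]
\end{lemma}

\begin{proof}
For $y\in H$ and $a\in[1,2]$, let $X^{y,a}$ solve
\[
X^{y,a}_u=e^{auA}y+a\int_0^ue^{a(u-v)A}b(X^{y,a}_v)\,dv+\sqrt a\int_0^ue^{a(u-v)A}B\,dW_v .
\]
By Brownian scaling, $X^{y,a}_\tau$ has the law of $X^{y,1}_{a\tau}$. For $z\ge0$ we have
\[
|e^{-az}-e^{-z}|\le(a-1)ze^{-z},\qquad|ae^{-az}-e^{-z}|+|\sqrt a\,e^{-az}-e^{-z}|\le C(a-1)e^{-z/2}.
\]
Together with \eqref{eq:reg}, this shows that $d(u):=\|X_u^{y,a}-X_u^{y,1}\|_2$ satisfies
\[
d(u)\le C(a-1)\big(u|Ae^{uA}y|+u(1+|y|)+u^{\rho/2}\big)+C\int_0^ud(v)\,dv .
\]
Since $u|Ae^{uA}y|\le|y|$, Gronwall's lemma gives $d\le C(a-1)(1+|y|)$ on $[0,1]$. The integral term can therefore be dropped after increasing $C$.

Take $\tau=s-r$ and $a=(t-r)/\tau$, so that $a-1\le h/\tau\le1$. By the Markov property and the Lipschitz continuity of $b$,
\[
|\E^r[b(X_t)-b(X_s)]|\le Ch\big(|Ae^{\tau A}X_r|+1+|X_r|+\tau^{\rho/2-1}\big).
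\]
Finally, \eqref{eq:reg} gives $\|Ae^{\tau A}X_r\|_2\le C(s^{-1}+\tau^{\rho/2-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Let $\xi_t:=\mathbf 1_{t\le T}\,e^{(T-t)A}(b(X_t)-b(X_{\kappa(t)}))$. Then
\[
\|X_T-Y_T\|_2\le C\delta_n+\Big\|\int\xi_t\,dt\Big\|_2+C\int_0^T\|X_{\kappa(t)}-Y_{\kappa(t)}\|_2\,dt .
\]
By Gronwall's lemma, it is enough to estimate $\int\xi_t\,dt$.

Let $\ell_j=2^jh$, and let $J$ be the first index with $\ell_J\ge1$. For $t\in I_{j,i}:=[i\ell_j,(i+1)\ell_j)$, put $r_j(t)=(i-1)^+\ell_j$. Then $r_J=0$ on $[0,1]$, and
\[
\xi_t=(\xi_t-\E^{r_0(t)}\xi_t)+\sum_{j=0}^{J-1}\big(\E^{r_j(t)}-\E^{r_{j+1}(t)}\big)\xi_t+\E^0\xi_t .
\]
By Lemma \ref{l:scale} with $r=0$, the last term contributes at most $Ch\log(2/h)$.

Fix $j$, and let $D_i$ be the integral of the $j$-th summand over $I_{j,i}$. It vanishes for $i\le1$. For $i\ge2$ it is $\F_{(i-1)\ell_j}$-measurable and has zero mean given $\F_{(i-3)^+\ell_j}$. Hence $D_i$ and $D_{i'}$ are orthogonal when $|i-i'|\ge2$. Lemma \ref{l:scale} gives $\|D_i\|_2\le Ch(\ell_j^{\rho/2}+1/i)$, and therefore
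\[
\Big\|\sum_iD_i\Big\|_2\le Ch\big(\ell_j^{(\rho-1)/2}+1\big).
\]

The integrals of the first term over the intervals $I_{0,i}$ are likewise orthogonal when the indices differ by at least two. By \eqref{eq:reg} and the increment bound after it, their norms are at most $Ch(h^{\rho/2}+1/(i+1))$. So their sum obeys the same bound with $j=0$.

Summing over $j$ gives $C(h^{(1+\rho)/2}+h\log(2/h))$.
\end{proof}

\subsection{The lower bound: proof of Theorem \ref{t:lower}}

We may assume that $M$ is large, because an example for $M$ sampling times also works for fewer. Put $\eta=1/(4M)$ and
\[
b(y):=\varphi(\langle y,e_1\rangle)\,e_2,\qquad\varphi(z):=\eta^{\alpha/2}\sin(z/\sqrt\eta).
\]
Then $\|b\|_{\C^\alpha}\le3$. With $Z^k=\langle Z,e_k\rangle$, the solution is explicit, and
\[
\langle X_1,e_2\rangle=Z_1^2+\int_0^1e^{-\lambda_2(1-s)}\varphi(Z^1_s)\,ds .
\]

Divide $[1/2,1]$ into $2M$ intervals of length $\eta$, and choose $M$ of them whose interiors contain no $t_i$. Let $\mathcal G$ be generated by the processes $Z^k$ with $k\ge2$, and by the values of $Z^1$ outside these interiors. The approximation is $\mathcal G$-measurable. Given $\mathcal G$, the pieces of $Z^1$ on the chosen intervals are independent Ornstein--Uhlenbeck bridges. The squared error is therefore at least
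\begin{equation}\label{eq:var}
\sum_I\E\operatorname{Var}(S_I\mid\mathcal G),\qquad S_I:=\int_Ie^{-\lambda_2(1-s)}\varphi(Z_s^1)\,ds .
\end{equation}

On $I=[l,r]$ write $Z^1_s=m_s+\zeta_s$, where
\[
m_s=\frac{\sinh(\lambda_1(r-s))Z^1_l+\sinh(\lambda_1(s-l))Z^1_r}{\sinh(\lambda_1\eta)}.
\]
The process $\zeta$ is centered Gaussian and independent of $\mathcal G$, with covariance
\[
R(s,s')=\frac{\sinh(\lambda_1(s-l))\sinh(\lambda_1(r-s'))}{\lambda_1^{1+\gamma}\sinh(\lambda_1\eta)},\qquad s\le s'.
\]
Thus $0\le R\le C\eta$, and $\bar\zeta:=\int_I\zeta_s\,ds$ has variance $\iint R\asymp\eta^3$. Gaussian integration by parts gives
\[
\operatorname{Cov}(S_I,\bar\zeta\mid\mathcal G)=\eta^{(\alpha-1)/2}\iint_{I^2}e^{-\lambda_2(1-s)}\,e^{-R(s,s)/(2\eta)}\cos(m_s/\sqrt\eta)\,R(s,s')\,ds\,ds' .
\]

Consider the event
\[
|Z_l^1|\le1,\qquad\operatorname{dist}(Z^1_l/\sqrt\eta,\,2\pi\mathbb Z)\le\tfrac14,\qquad|Z^1_r-Z^1_l|\le\tfrac14\sqrt\eta .
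\]
Its probability is at least $c>0$. Indeed, the density of $Z^1_l$ is bounded below on $[-1,1]$ because $l\ge1/2$. Given $Z_l^1\in[-1,1]$, the increment is Gaussian with mean $O(\eta)$ and variance of order $\eta$.

On this event, $|m_s-Z_l^1|\le\sqrt\eta/4+C\eta^2$. For small $\eta$ it follows that $\cos(m_s/\sqrt\eta)\ge1/2$ throughout $I$, and hence
\[
\operatorname{Var}(S_I\mid\mathcal G)\ge\frac{\operatorname{Cov}(S_I,\bar\zeta\mid\mathcal G)^2}{\operatorname{Var}\bar\zeta}\ge c\,\eta^{2+\alpha}.
\]
So \eqref{eq:var} is at least $cM\eta^{2+\alpha}\ge cM^{-1-\alpha}$, as claimed. \qed

\begin{thebibliography}{99}

\bibitem{ABOS} D. Addona, D. Bignamini, C. Orrieri, L. Scarpa. Pathwise uniqueness by noise for singular stochastic PDEs. arXiv:2512.17736.

\bibitem{AC} R. Altmeyer, J. Chorowski. Estimation error for occupation time functionals of stationary Markov processes. \emph{Stochastic Process. Appl.} 128 (2018).

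\bibitem{ABGS} L. Anzeletti, O. Butkovsky, M. Gerencs\'er, A. Shaposhnikov. Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift. arXiv:2512.25003.

\bibitem{BHY} J. Bao, X. Huang, C. Yuan. Approximation of SPDEs with H\"older continuous drifts. Preprint (2017).

\bibitem{BC} Ph. B\'enilan, M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press (1981).

\bibitem{BDG21} O. Butkovsky, K. Dareiotis, M. Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{BDG23} O. Butkovsky, K. Dareiotis, M. Gerencs\'er. Optimal rate of convergence for approximations of SPDEs with nonregular drift. \emph{SIAM J. Numer. Anal.} 61 (2023).

\bibitem{CC} J. M. C. Clark, R. J. Cameron. The maximum rate of convergence of discrete approximations for stochastic differential equations. In \emph{Stochastic Differential Systems}, Springer (1980).

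\bibitem{DF} G. Da Prato, F. Flandoli. Pathwise uniqueness for a class of SDE in Hilbert spaces and applications. \emph{J. Funct. Anal.} 259 (2010).

\bibitem{DG} A. M. Davie, J. G. Gaines. Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. \emph{Math. Comp.} 70 (2001).

\bibitem{DGK} A. Djurdjevac, M. Gerencs\'er, H. Kremp. Higher order approximation of nonlinear SPDEs with additive space-time white noise. arXiv:2406.03058.

\bibitem{EMY} S. Ellinger, T. M\"uller-Gronbach, L. Yaroslavtseva. On optimal error rates for strong approximation of SDEs with a H\"older continuous drift coefficient. Preprint (2025).

\bibitem{JK} A. Jentzen, P. E. Kloeden. Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise. \emph{Proc. R. Soc. A} 465 (2009).

\bibitem{LL} J.-M. Lasry, P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55 (1986).

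\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{MRS} J. C. Mattingly, M. Romito, L. Su. The Gaussian structure of the singular stochastic Burgers equation. \emph{Forum Math. Sigma} 10 (2022).

\bibitem{PW} F. Pedrotti, P. A. Whalley. Wasserstein mixing time of the unadjusted Langevin algorithm. Preprint (2026).

\bibitem{St} E. M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton Univ. Press (1970).

\bibitem{WQ} X. Wang, R. Qi. A note on an accelerated exponential Euler method for parabolic SPDEs with additive noise. \emph{Appl. Math. Lett.} 46 (2015).

\end{thebibliography}
\end{document}
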